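# Hysteresis loop area and the precision of passages in a driven double-well system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how regularly a periodic field can switch a noisy two-well system whose hysteresis loop has area $A$. Let $D$ be the noise strength, $\nu$ the mean number of passages per cycle and $F$ the Fano factor of that number. For every Markov jump model, at any amplitude, frequency and waveform, we prove that $F\ge 1-y^2$, where $2y\,\mathrm{artanh}\,y=A/(D\nu)$. This bound cannot be improved at any value of $A/(D\nu)$. For strongly locked passages it falls as $4e^{-A/(D\nu)}$, and a two-state system attains this asymptote. For the Langevin equation in the Landau potential, under a slow sweep of any amplitude, we prove the same inequality with an explicit extra factor between $2/3$ and $1$ and a controlled error.

## I. Introduction

Noise-activated switching occurs in chemical reactions, magnetic particles and trapped colloids. Since Kramers [1] it has been pictured as Brownian motion in a two-well potential. A periodic field adds two effects. The response lags behind the field and traces a hysteresis loop. At a suitable noise strength the passages between the wells also fall into step with the field, which is one aspect of stochastic resonance [2].

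Mahato and Jayannavar [3,4] proposed the loop area as a measure of this synchronization. Their argument compared perfectly timed passages with completely random ones, and their simulations showed that the area peaks as a function of noise strength and sweep rate. The area is also the work done per cycle, and it has been used in that form to detect stochastic resonance [5]. The later theory of stochastic synchronization adopted another measure, the fluctuation of the number of passages, expressed as a phase diffusion constant or a Fano factor [6–8]. That measure has been calculated for given rates and waveforms. We know of no general relation between it and the loop area.

The closest earlier result is due to Pietzonka and Coghi [9]. For time-independent rates they found the smallest Fano factor compatible with an entropy production $\sigma$ per counted event. It decays as $2/\sigma$. Such bounds do not carry over to periodic driving, where the net displacement of a clock can be made arbitrarily precise at vanishing cost [10]. The bounds known for driven counting processes involve time-resolved fluxes [11] or the response to a change of driving speed [12,13]. A cost logarithmic in the error is known for a different quantity, the final state of a memory under time-symmetric protocols [14].

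We show that regular passages have a minimum cost under any driving, and we determine it. With the definitions of section II,

$$F\ \ge\ \Lambda(\sigma)\equiv 1-y^2,\qquad 2y\,\mathrm{artanh}\,y=\sigma\equiv\frac{A}{D\nu},\qquad 0\le y<1. \tag{1}$$

This holds whenever a passage is a jump of a Markov process, whatever the internal structure of the wells. It extends to the whole generating function of the number of passages (section III). The function $\Lambda$ is the best possible at every $\sigma$ (section IV). For the Langevin equation of Ref. [3] a passage takes a finite time and a separate argument is needed. We give it for slow sweeps, of subcritical or overcritical amplitude (section V).

## II. Hysteresis

We use two descriptions of a system driven by a field $h(t)$ of period $T$. The first is the overdamped Langevin equation

$$\dot x=-\frac{\partial\Phi}{\partial x}+\xi(t),\qquad \Phi=U(x)-xh(t),\qquad U=-\frac a2x^2+\frac b4x^4, \tag{2}$$

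with $a,b>0$ and Gaussian noise obeying $\langle\xi(t)\xi(t')\rangle=2D\delta(t-t')$. As in Ref. [7], a passage is counted when the particle reaches one of two thresholds $\pm\ell$, having last visited the other.

The second is an irreducible jump process on finitely many states $i$, with positions $x_i$ and energies $\Phi_i=U_i-x_ih(t)$. Its rates $w_{ij}(t)$ from $i$ to $j$ are periodic, bounded and piecewise continuous. On each link they obey

$$w_{ij}/w_{ji}=e^{(\Phi_i-\Phi_j)/D}. \tag{3}$$

The states are divided into two groups, the wells, and a passage is a jump from one group to the other. Averages refer to the periodic steady state.

### A. The loop area

The area of the loop is

$$A=\oint h\,d\langle x\rangle . \tag{4}$$

For two states at $x=\pm1$ this is the loop of Ref. [3], formed from the difference of the well occupations. For Eq. (2) it is the loop of the mean position.

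Let $p_i$ be the occupation probabilities and $J_{ij}=p_iw_{ij}$ the fluxes. With $\mu_i=\Phi_i+D\ln p_i$ we have $D\ln(J_{ij}/J_{ji})=\mu_i-\mu_j$. Periodicity gives $-\oint\sum_i\mu_i\,dp_i=A$. The master equation then yields the standard identity

$$\frac AD=\oint dt\sum_{i<j}(J_{ij}-J_{ji})\ln\frac{J_{ij}}{J_{ji}}. \tag{5}$$

For Eq. (2), with density $p$ and current $j=-p\,\partial_x(\Phi+D\ln p)$, the same calculation gives

$$A=\oint dt\int \frac{j^2}{p}\,dx. \tag{6}$$

Thus $\sigma$ is the entropy produced per passage.

### B. The number of passages

Let $N$ be the number of passages up to a time $t_f=nT$. We define

$$\nu=\langle N\rangle/n,\qquad F=\lim_{n\to\infty}\mathrm{Var}\,N/\langle N\rangle .$$

One passage each way per cycle gives $\nu=2$. The phase $\pi N$ diffuses with coefficient $\pi^2\nu F/2T$, so perfect synchronization means $F=0$.

In terms of $Y=y^2$,

$$\sigma=\sum_{n\ge1}\frac{2Y^n}{2n-1} \tag{7}$$

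is increasing and convex. Hence $\Lambda=1-Y$ is a decreasing convex function of $\sigma$. It behaves as $1-\sigma/2$ for small $\sigma$ and as $4e^{-\sigma}$ for large $\sigma$.

## III. Synchronization of instantaneous passages

### A. The variance

Let $g_i(t)$ be the expected number of passages in $(t,t_f]$, starting from state $i$. The number of passages completed by time $t$, plus $g$ evaluated at the current state, is a martingale with final value $N$. Its increments are uncorrelated, so

$$\mathrm{Var}\,N=\mathrm{Var}\,g(0)+\int_0^{t_f}dt\sum_{i\ne j}J_{ij}\,(n_{ij}+g_j-g_i)^2. \tag{8}$$

Here $n_{ij}=1$ for a passage and $n_{ij}=0$ otherwise, and the first variance is over the initial state.

Consider one link between the wells. Put $k=J_{ij}+J_{ji}$, $y_e=(J_{ij}-J_{ji})/k$ and $\gamma=g_j-g_i$. The two directions of the link contribute

$$J_{ij}(1+\gamma)^2+J_{ji}(1-\gamma)^2=k\left[1-y_e^2+(\gamma+y_e)^2\right] \tag{9}$$

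to the integrand of Eq. (8). The same link contributes $k\sigma_e$ to Eq. (5), where $\sigma_e=2y_e\,\mathrm{artanh}\,y_e$. Expression (9) is therefore at least $k\Lambda(\sigma_e)$.

The weights $k\,dt$, summed over these links and integrated, add up to $\langle N\rangle$. The weighted mean of $\sigma_e$ is at most $\sigma$, because the other links contribute nonnegative terms to Eq. (5). Since $\Lambda$ is convex and decreasing, Jensen's inequality gives

$$\mathrm{Var}\,N\ge\langle N\rangle\,\Lambda(\sigma), \tag{10}$$

which proves Eq. (1). The proof also applies to any finite time, initial distribution and nonperiodic protocol, with $\sigma$ the entropy production divided by $\langle N\rangle$.

For $F<1$, Eq. (1) can be inverted:

$$A\ \ge\ 2D\nu\sqrt{1-F}\ \mathrm{artanh}\sqrt{1-F}. \tag{11}$$

A record of passages alone thus gives a lower bound on the loop area in units of $D$.

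The expression $1-y^2$ already occurs as one part of the stationary bound of Ref. [9]. That bound has a further term, obtained by rescaling the stationary currents. The convexity step is familiar from thermodynamic speed limits [15].

### B. The generating function

For every real $\zeta$ we have the stronger inequality

$$\ln\langle e^{\zeta N}\rangle\ \ge\ \langle N\rangle\int_0^\zeta\left[1+(e^{2u}-1)\Lambda(\sigma)\right]^{1/2}du. \tag{12}$$

Equation (10) is its second-order term in $\zeta$.

To prove it we vary the traffic at fixed current, as in Refs. [9,16]. On each link between the wells, replace the two fluxes by fluxes $J'$ with the same difference and with their product multiplied by $e^{2\zeta}$. The rates $J'_{ij}/p_i$ generate the same $p_i(t)$ as before.

The Gibbs variational inequality bounds $\ln\langle e^{\zeta N}\rangle$ from below by the new mean of $\zeta N$ minus the relative entropy of the new process. Each link contributes, per unit time,

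$$\zeta k'-\sum\left[J'\ln(J'/J)-J'+J\right],$$

where $k'$ is the sum of the new fluxes and the sum runs over the two directions. Our choice of $J'$ maximizes this expression at fixed difference. Its derivative with respect to $\zeta$ is therefore

$$k'=k\left[1+(e^{2\zeta}-1)\Lambda(\sigma_e)\right]^{1/2},$$

and it vanishes at $\zeta=0$.

Equation (12) now follows from Jensen's inequality, provided its integral is convex and decreasing in $\sigma$. For $\zeta<0$ the integral is a convex increasing function of $\Lambda$, which suffices. For $\zeta>0$ it is a convex increasing function of $\sqrt\Lambda$. With $y=\tanh v$,

$$\frac{d\sqrt\Lambda}{d\sigma}=-\frac1{2(\cosh v+v/\sinh v)}.$$

The denominator increases with $v$, since $\sinh v\cosh v>v$. So $\sqrt\Lambda$ is also convex and decreasing, and the proof is complete.

## IV. Optimal driving

### A. A chain under a triangular field

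For every $\sigma>0$ there are systems whose pair $(A/D\nu,F)$ is arbitrarily close to $(\sigma,\Lambda(\sigma))$. For $\sigma=0$ the undriven symmetric two-state system gives equality.

Choose $\alpha$ with $\alpha\tanh(\alpha/2)=\sigma$. Let $H(\tau)$ be a triangular wave with slopes $\pm2\sinh(\alpha/2)$. Set $D=1$, $x_i=i$, $U_i=\delta i^2/2$ and $h(t)=H(\delta t)$, for integers $i$ with $|\delta i|\le\max|H|+1$. The two wells are the even and the odd sites, so every jump is a passage. The rates are

$$w_{i,i+1}=e^{\alpha_i/2},\qquad w_{i+1,i}=e^{-\alpha_i/2},\qquad \alpha_i=h-\delta(i+\tfrac12).$$

Subtracting the backward equations for $g_{i+1}$ and $g_i$ gives, for $\gamma_i=g_{i+1}-g_i$,

$$-\dot\gamma_i=w_{i+1,i+2}(\gamma_{i+1}-\gamma_i)+w_{i,i-1}(\gamma_{i-1}-\gamma_i)-c_i\left[\gamma_i+\tanh(\alpha_i/2)\right], \tag{13}$$

with $c_i=2(1-e^{-\delta/2})\cosh(\alpha_i/2)$. Thus $-\gamma_i$ is the mean of $\tanh(\alpha_i/2)$ at the position where an auxiliary walk is killed, the killing rate being $c_i$. On the two end links the missing jump is replaced by killing with value $\pm1$. In particular $|\gamma_i|\le1$.

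Now let $\delta\to0$. By Kurtz's law of large numbers [17], the scaled position $\delta i$ of either walk converges in probability to the solution of its mean drift equation, uniformly on bounded intervals of $\tau=\delta t$. That equation is contracting and keeps the walks away from the ends. The periodic state therefore concentrates on its periodic solution. Along this solution the lag $\beta=H-\delta i$ and the limit of $\gamma$ are the periodic solutions of

$$\frac{d\beta}{d\tau}=\frac{dH}{d\tau}-2\sinh\frac\beta2,\qquad \frac{d\gamma}{d\tau}=\cosh\frac\beta2\left(\gamma+\tanh\frac\beta2\right). \tag{14}$$

By Eqs. (4), (8) and (9), $A/\nu$ and $F$ tend to the averages of

$$\beta\tanh(\beta/2)\qquad\text{and}\qquad 1-\tanh^2(\beta/2)+[\gamma+\tanh(\beta/2)]^2,$$

respectively, with weight $\cosh(\beta/2)\,d\tau$.

Finally, let the period of $H$ grow at fixed slope. We have $|\beta|\le\alpha$, and both equations (14) relax at a rate of at least one, the second backward in time. Away from the turning points of $H$, therefore, $\beta\to\pm\alpha$ and $\gamma\to\mp\tanh(\alpha/2)$. The two averages tend to $\sigma$ and $\Lambda(\sigma)$, as claimed.

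### B. Two states locked to the field

For large $\sigma$ two states suffice, with one passage each way per cycle. Fix a small $\rho>0$. During the first half-cycle let the occupation $p$ of the right well rise at unit speed from $\rho^2$ to $1-\rho^2$, under the forward and backward rates

$$w_+=\frac{1+\rho}{1-p},\qquad w_-=\frac\rho p .$$

The second half-cycle is the mirror image, and Eq. (3) fixes the field. The two fluxes are $1+\rho$ and $\rho$. Hence $y=1/(1+2\rho)$, $\Lambda=4\rho+O(\rho^2)$ and $\nu=2+O(\rho)$.

The quantity $z=(1+\gamma)/2$ lies in $[0,1]$ and obeys $-\dot z=w_--(w_++w_-)z$. Integrating back from the end of the half-cycle gives

$$z\le\rho\ln(1/p)+\frac{\rho^2}{1-p}.$$

By Eq. (8), the variance per half-cycle is

$$4\int\left[(1+\rho)z^2+\rho(1-z)^2\right]dp\le4\rho+O(\rho^2).$$

Thus $F/\Lambda\to1$ as $\rho\to0$, and both the exponent and the prefactor of $4e^{-\sigma}$ are attained.

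A change of the time variable alters neither $N$ nor $A$. The example can therefore be realized with Kramers rates $re^{\pm h/D}$ by shaping the waveform. Periodic driving thus replaces the algebraic law $2/\sigma$ of Ref. [9] by an exponential one.

## V. Two-well Langevin system under a slow sweep

We return to Eq. (2). Fix any amplitude $h_0$, and thresholds with $0<\ell\le\sqrt{a/3b}$, so that $U$ is concave between them. Let $D\le1$, and let $h$ be continuous and piecewise smooth, with $|h|\le h_0$ and $|\dot h|\le\kappa$. Put

$$\varepsilon=(\kappa/D^4)^{2/5}.$$

We shall prove that there are constants $C$ and $\varepsilon_0>0$, depending only on $a,b,h_0,\ell$, such that for $\varepsilon\le\varepsilon_0$

$$F\ge(1-C\varepsilon)\,\Lambda_c\big((1+C\varepsilon)\sigma\big),\qquad \Lambda_c(\sigma)=\Lambda(\sigma)\int_0^1\frac{1-z^2}{1-y^2z^2}\,dz. \tag{15}$$

In what follows $C$ may change from line to line, with the same dependence.

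The integral rises from $2/3$ at $\sigma=0$ to $1$ at large $\sigma$. Its lower value is the Fano factor of free diffusion between reflecting thresholds. No relation between the period and the Kramers time is assumed. In weak-noise stochastic resonance the period is exponentially long in $1/D$, and $\varepsilon$ is then exponentially small.

Expansion in $Y=y^2$ gives

$$\Lambda_c=\frac23-\sum_{n\ge1}\frac{8Y^n}{(2n-1)(2n+1)(2n+3)}. \tag{16}$$

By Eqs. (7) and (16), $-d\Lambda_c/d\sigma$ is an average of the decreasing sequence $4/[(2n+1)(2n+3)]$, with weights proportional to $nY^{n-1}/(2n-1)$. The weights move to larger $n$ as $Y$ grows. So $\Lambda_c$ is decreasing and convex.

### A. The barrier region

Let $L=D\partial_x^2-\Phi'\partial_x$ be the generator at the instantaneous field. On $I=[-\ell,\ell]$ define the committor [18]

$$s(x,t)=\frac1Z\int_{-\ell}^xe^{\Phi/D}dx',\qquad Z=\int_{-\ell}^{\ell}e^{\Phi/D}dx'.$$

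The solution of $L\psi=-s$ that vanishes at both ends is

$$\psi(x)=\frac ZD\int_I s(x\wedge x')\,[1-s(x\vee x')]\,s(x')\,e^{-\Phi(x')/D}dx',$$

where $\wedge$ and $\vee$ denote minimum and maximum.

Since $\Phi$ has no local minimum inside $I$, it stays below $\Phi(x')$ on at least one side of any point $x'$. Hence $Zs(1-s)e^{-\Phi/D}\le|I|$, and

$$0\le\psi\le s(x)\,\frac ZD\int_Is(1-s)e^{-\Phi/D}dx'\le\frac{|I|^2}{D}\,s(x). \tag{17}$$

The same holds with $1-s$ in place of $s$, for a function $\tilde\psi$. The mean exit time at fixed field, $\psi+\tilde\psi$, is therefore at most $|I|^2/D$. This argument applies to any interval that contains no local minimum in its interior.

The explicit formulas also show that the logarithmic time derivatives of $s$, $1-s$, $\psi$ and $\tilde\psi$ are bounded by $C\kappa/D$.

### B. The density at the thresholds

The main step is to show that the density at the thresholds changes slowly, even when it is exponentially small:

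$$\left|\ln\frac{p(\pm\ell,t)}{p(\pm\ell,t-t')}\right|\le C\varepsilon(1+Dt'),\qquad t'\ge0. \tag{18}$$

By iteration it suffices to treat $t'\le1/D$. Put $t_*=1/(\varepsilon D^2)$. We compare processes that all start at time $t-t_*$ from the periodic density.

*Rough bounds.* Suppose the field is bounded by $h_0+1$. By the comparison theorem for one-dimensional diffusions, the law of $x$ stays stochastically between the Gibbs laws of the constant fields $\pm(h_0+1)$. A fixed interval therefore always carries probability at least $1/2$.

In the variables $x/D$ and $t/D$, the Fokker–Planck equation has unit diffusion coefficient and bounded drift on any fixed interval of $x$. The parabolic Harnack inequality [19] then bounds a positive solution at one point by a constant times its value at a point a bounded distance away and a fixed time later. Applying it $O(1/D)$ times gives

$$e^{-C/D}\le p(\pm\ell)\le e^{C/D} \tag{19}$$

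at all times more than one unit after the start.

*Frozen field.* Hold the field at the value $h(t)$. Let $\pi$ be the Gibbs density, and let $0<\lambda_1<\lambda_2<\dots$ be the eigenvalues of $-L$.

The potential has at most two local minima, and the mean time to reach one of them is at most $C/D$ from any starting point. Between the minima this follows from subsection A. To the right of the last minimum $m$, the mean time is at most

$$\frac1D\int_m^\infty dx\int_x^\infty e^{[\Phi(x)-\Phi(x')]/D}dx'.$$

The inner integral is bounded by $C$, and by $D/\Phi'(x)$ for large $x$, which gives the claim. The left side is treated in the same way.

With Dirichlet conditions at the minima, the lowest eigenvalue is therefore at least $D/C$. These are at most two linear constraints, so the minimax principle gives $\lambda_2\ge D/C$.

Let $K_r(x,x')$ be the transition density over a time $r$, relative to $\pi$. The operator $-L$ is conjugate to $-D\partial_x^2+\Phi'^2/4D-\Phi''/2$, whose potential is at least $-C$. Hence $K_2(x,x)\le CD^{-1/2}/\pi(x)$.

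Let $u_r$ be the density of the frozen process after a time $r$, again relative to $\pi$. The Gibbs bounds on the tails of the initial density give, in $L^2(\pi)$,

$$\|u_1\|\le\int p(x,t-t_*)\,K_2(x,x)^{1/2}dx\le e^{C/D}.$$

Also $\|K_1(\pm\ell,\cdot)\|\le e^{C/D}$. The eigenfunction expansion and the Cauchy–Schwarz inequality now give, for $r\ge2$,

$$u_r(\pm\ell)=1+c_\pm e^{-\lambda_1r}+O\!\left(e^{C/D-Dr/C}\right). \tag{20}$$

For $t_*/2\le r\le2t_*$ and small $\varepsilon$, Eq. (19) shows that the remainder is at most $\varepsilon u_r(\pm\ell)$. On this interval $\ln(1+c_\pm e^{-\lambda_1r})$ is thus bounded in modulus by $C/D$. It is either convex or concave, according to the sign of $c_\pm$. Its slope on $[3t_*/4,t_*]$ is therefore at most $C/(Dt_*)=C\varepsilon D$ in modulus. This proves Eq. (18), for $t'\le1/D$, for the frozen process.

*True field.* We compare the two processes by the Hölder–Girsanov argument of Ref. [20]. Let $\Delta h$ be the true field minus the frozen one. Let $P_n$ be the law under the frozen field plus $n\Delta h$, so that $P_1$ is the true law. Then

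$$Q\equiv\frac1{4D}\int_{t-t_*}^t(\Delta h)^2\le\frac{\kappa^2t_*^3}{12D}=\frac{\varepsilon^2D}{12}.$$

Girsanov's formula gives $(dP_1/dP_0)^n=e^{n(n-1)Q}\,dP_n/dP_0$. For any event $E$, Hölder's inequality then yields

$$P_1(E)\le P_0(E)^{1-1/n}P_n(E)^{1/n}e^{(n-1)Q}. \tag{21}$$

Take $n=1/(\varepsilon D)$. Then $n|\Delta h|\le n\kappa t_*=\varepsilon^{1/2}D\le1$, so Eq. (19) applies to all three laws. Let $E$ be the event that $x(t-t')$ lies in a shrinking interval around a threshold. The logarithm of the ratio of the true to the frozen density is then at most

$$\frac{C}{nD}+nQ\le C\varepsilon .$$

Exchanging the roles of the two fields gives the opposite bound. This proves Eq. (18).

### C. The passage fluxes

On $I$ write $p=p_L+p_R$, according to the threshold visited last. Put $f=pe^{\Phi/D}$, and define $f_L$ and $f_R$ likewise. Then

$$\mathcal Pf_R\equiv(\partial_t-L+\dot hx/D)f_R=0,\qquad f_R(-\ell)=0,\qquad f_R(\ell)=f(\ell).$$

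Since $\kappa/D\le\varepsilon D$, Eq. (18) also holds for $f$. Let $\eta=C\varepsilon D$, with the constant of that inequality.

Take the instant of interest as $t=0$. For $t\le0$ consider the comparison functions

$$S_\pm=e^{\mp\eta t}(s\pm4\eta\psi).$$

By Eq. (17), $4\eta\psi\le C\varepsilon s$. Moreover,

$$\mathcal PS_\pm=\pm e^{\mp\eta t}\left[4\eta s-\eta(s\pm4\eta\psi)+O(\kappa s/D)\right],$$

and the bracket is positive for small $\varepsilon$.

The function $f_R$ lies between $e^{-C\varepsilon}f(\ell,0)S_-$ and $e^{C\varepsilon}f(\ell,0)S_+$ at both ends of $I$, by Eq. (18). The same is true throughout $I$ in the remote past, because $f_R/s$ is periodic and, by Hopf's lemma, bounded between positive constants. The maximum principle extends these bounds to $t=0$. The same argument applies to $f_L$.

With $J_\pm(t)=Df(\mp\ell,t)/Z$ we obtain, uniformly on $I$,

$$\frac DZf_L=[1+O(\varepsilon)]\,J_+(1-s),\qquad \frac DZf_R=[1+O(\varepsilon)]\,J_-\,s. \tag{22}$$

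The rates of passage are $-D\partial_xp_L(\ell)$ and $D\partial_xp_R(-\ell)$. By Eq. (22) they equal $[1+O(\varepsilon)]J_\pm$. Put $k=J_++J_-$, $y_t=(J_+-J_-)/k$ and $\sigma_t=2y_t\,\mathrm{artanh}\,y_t$. Then

$$\nu=[1+O(\varepsilon)]\oint k\,dt. \tag{23}$$

### D. The variance and the loop area

Let $g_L(x,t)$ and $g_R(x,t)$ be the expected numbers of passages in $(t,t_f]$, given the position and the last threshold. The martingale of section III is now continuous. Keeping only the contribution of $I$ to its quadratic variation, we get

$$\mathrm{Var}\,N\ge2D\iint\left[p_L(\partial_xg_L)^2+p_R(\partial_xg_R)^2\right]dx\,dt\ \ge\ 8D\iint\frac{p_Lp_R}{p}(\partial_xq)^2dx\,dt, \tag{24}$$

where $q=(1+g_L-g_R)/2$.

The function $q$ satisfies $(\partial_t+L)q=0$, with $q(-\ell)=0$ and $q(\ell)=1$. So $q-s$ vanishes at both ends, and $(\partial_t+L)(q-s)=O(\kappa/D)$. The mean exit time from $I$ under the true field is at most $C/D$, because $(\partial_t+L)(\psi+\tilde\psi)\le-1/2$. Hence $|q-s|\le C\varepsilon$ whenever $t_f-t\ge1/(\varepsilon D)$. The excluded final interval does not affect the limit $t_f\to\infty$.

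We now use $s$ as the coordinate on $I$. By Eq. (22), the last expression in Eq. (24) is, per unit time, at least $8(1-C\varepsilon)\int_0^1\omega\,(\partial_sq)^2ds$, where

$$\omega(s)=\frac{J_+J_-\,s(1-s)}{J_+(1-s)+J_-s}.$$

This function is concave and vanishes at both ends, so $\int|\omega'|=2\max\omega\le4\int\omega$. The inequality $(\partial_sq)^2\ge2\partial_sq-1$ and an integration by parts give

$$\int\omega\,(\partial_sq)^2\ge\int\omega-2\int\omega'\,(q-s)\ge(1-C\varepsilon)\int\omega .$$

The substitution $z=1-2s$ gives $8\int\omega\,ds=k\Lambda_c(\sigma_t)$. Therefore

$$\nu F\ge(1-C\varepsilon)\oint k\,\Lambda_c(\sigma_t)\,dt. \tag{25}$$

For the area we restrict Eq. (6) to $I$. With $\varphi=Df/Z$ this gives

$$\frac AD\ge\oint dt\int_0^1\frac{(\partial_s\varphi)^2}{\varphi}\,ds .$$

Let $\varphi_0=J_+(1-s)+J_-s$ and $v=\varphi_0'/\varphi_0$. Then $v'=-v^2$, and $v\varphi$ has the same value at both ends. Using Eq. (22),

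$$\int\frac{(\partial_s\varphi)^2}{\varphi}\ge\int(2v\,\partial_s\varphi-v^2\varphi)=\int v^2\varphi\ge(1-C\varepsilon)(J_+-J_-)\ln\frac{J_+}{J_-}.$$

Thus

$$\oint k\sigma_t\,dt\le(1+C\varepsilon)\,A/D. \tag{26}$$

Equations (23), (25) and (26), with Jensen's inequality for the decreasing convex function $\Lambda_c$, prove Eq. (15).

## VI. Conclusion

We have turned the proposal that loop area measures synchronization into an inequality. For instantaneous passages, Eq. (1) gives the smallest possible Fano factor at each value of the area per passage. Counting statistics more regular than Poissonian require hysteresis. In the locked state, each further factor of $e$ in precision raises the minimum area per passage asymptotically by $D$. The slowly driven Landau potential obeys the same law at any amplitude, apart from a factor that is at least $2/3$ and tends to one for large $\sigma$.

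The results have two limits. First, a large area is necessary for precise passages but is not sufficient: an independent degree of freedom coupled to the field adds to $A$ without changing $N$. Second, the Langevin result requires $\kappa\ll D^4$ and thresholds no farther out than the inflection points. It therefore does not cover the faster sweeps simulated in Ref. [3], and we have proved optimality only for the jump models. The sharp bound for a rapidly driven diffusion remains open.

## References

[1] H. A. Kramers, Physica **7**, 284 (1940).

[2] L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[3] M. C. Mahato and A. M. Jayannavar, *Some stochastic phenomena in a driven double-well system*, arXiv:cond-mat/9706269.

[4] M. C. Mahato and A. M. Jayannavar, Phys. Rev. E **55**, 6266 (1997).

[5] T. Iwai, Physica A **300**, 350 (2001).

[6] J. A. Freund, L. Schimansky-Geier and P. Hänggi, Chaos **13**, 225 (2003).

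[7] P. Talkner, Ł. Machura, M. Schindler, P. Hänggi and J. Łuczka, New J. Phys. **7**, 14 (2005).

[8] J. Casado-Pascual, J. Gómez-Ordóñez, M. Morillo, J. Lehmann, I. Goychuk and P. Hänggi, Phys. Rev. E **71**, 011101 (2005).

[9] P. Pietzonka and F. Coghi, Phys. Rev. E **109**, 064128 (2024); arXiv:2305.15392.

[10] A. C. Barato and U. Seifert, Phys. Rev. X **6**, 041053 (2016).

[11] A. C. Barato, R. Chetrite, A. Faggionato and D. Gabrielli, arXiv:1810.11894.

[12] T. Koyuk and U. Seifert, Phys. Rev. Lett. **122**, 230601 (2019); **125**, 260604 (2020).

[13] N. Buschmann, U. Seifert and A. M. Maier, arXiv:2608.14276.

[14] P. M. Riechers, A. B. Boyd, G. W. Wimsatt and J. P. Crutchfield, Phys. Rev. Research **2**, 033524 (2020).

[15] V. T. Vo, T. Van Vu and Y. Hasegawa, J. Phys. A **55**, 405004 (2022).

[16] C. Maes and K. Netočný, EPL **82**, 30003 (2008).

[17] T. G. Kurtz, J. Appl. Probab. **7**, 49 (1970).

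[18] W. E and E. Vanden-Eijnden, J. Stat. Phys. **123**, 503 (2006).

[19] D. G. Aronson and J. Serrin, Arch. Rational Mech. Anal. **25**, 81 (1967).

[20] M. Arnaudon, A. Thalmaier and F.-Y. Wang, Bull. Sci. Math. **130**, 223 (2006).
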